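\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Integral tests for global existence and blow-up\\ in a quasilinear heat equation without self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
\[
\partial_tu=\Delta\ph(u)+f(u),\qquad x\in\RN,\ t>0,
\]
where $\ph$ is increasing, $f$ is nondecreasing, and neither need be a power. We give explicit necessary and sufficient conditions for the existence of nontrivial bounded global solutions, and for the occurrence of blow-up from compactly supported data. The first condition covers slow, fast, very fast, oscillating and infinitely degenerate diffusion. The second requires no growth assumption on $\ph$ and is in general stronger than the Osgood condition. Together they characterize the Fujita phenomenon, namely the blow-up of all nontrivial solutions.
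\end{abstract}
\noindent{\bf Keywords}: filtration equation, Fujita phenomenon, Osgood condition, global existence, blow-up\\
{\bf 2020 MSC}: Primary 35K59; Secondary 35B44, 35B33

\section{Introduction}
Consider the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta\ph(u)+f(u),&x\in\RN,\ t>0,\\
u(x,0)=u_0(x)\ge0,&x\in\RN,
\end{cases}
\end{equation}
with $N\ge1$ and bounded continuous $u_0$. Our standing assumptions are
\begin{equation}\label{basic}
\begin{gathered}
\ph\in C([0,\infty))\cap C^1((0,\infty)),\qquad \ph(0)=0,\qquad \ph'>0\text{ in }(0,\infty),\\
f\in C([0,\infty))\text{ is nondecreasing},\qquad f(0)=0,\qquad f>0\text{ in }(0,\infty).
\end{gathered}
\end{equation}
Solutions are weak solutions which are bounded on compact time intervals; see Section~2. We call a solution nontrivial if $u_0\not\equiv0$. The Fujita problem asks for which pairs $(\ph,f)$ there is no nontrivial global solution. It contains two questions: whether small solutions can remain small, and whether large solutions blow up in finite time. See \cite{GV2,SGKM} for background.

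For $\ph(s)=s$ and $f(s)=s^p$ with $p>1$, there is no nontrivial global solution exactly when $p\le1+2/N$ \cite{Fu,H,KST}. Linear diffusion with a general source was studied by Kobayashi--Sirao--Tanaka \cite{KST}, Laister--Sier\.z\c{e}ga \cite{LS} and Fujishima--Ioku \cite{FI}. Under convexity or related structure conditions, the integral $\int_0f(s)s^{-2-2/N}\,ds$ decides the question \cite{KST,LS}. For $\ph(s)=s^m$ with $m>(N-2)_+/N$ and $f(s)=s^p$, the critical exponent is $m+2/N$ \cite{G,MM,MS,Q,SGKM}.

Less is known when the diffusion is nonlinear and the source is general. For $\ph(s)=s^m$ with $m>1$, Suzuki--Umeda \cite{SU} considered positive sources satisfying the Osgood condition
\begin{equation}\label{Os}
\int_1^\infty\frac{ds}{f(s)}<\infty.
\end{equation}
They proved that nontrivial solutions blow up or grow up if $f(s)\ge cs^{m+2/N}|\log s|^{-a}$ near zero with $0<a<2/(mN+2)$. They also gave a sufficient condition for blow-up, and a source for which compactly supported data only grow up. For general $\ph$, sufficient conditions for blow-up can be found in \cite{SGKM}, and for bounded domains in \cite{FLP,IM}. We know of no earlier necessary and sufficient condition for either question with general $\ph$ and $f$. In this generality there is no representation formula, and no self-similar Barenblatt solution to compare with.

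\medskip
We answer both questions. For the first we assume one of the following conditions near $s=0$.
\begin{itemize}
\item[(D)] There is $K>1$ such that $\ph(2s)\le K\ph(s)$ for small $s$. If $N\le2$, then also $2\ph(s)\le\ph(Ks)$ for small $s$.
\item[(E)] $\ph$ is $C^2$ for small $s>0$, and $\ph\ph''/(\ph')^2\to1$ as $s\to+0$.
\end{itemize}
Condition (D) allows every power, as well as functions oscillating between different powers. Condition (E) describes infinitely degenerate diffusion such as $\ph(s)=e^{-1/s}$. For $0<s\le1$, put
\[
\Lambda(s):=s\quad\text{if }N\le2,\qquad
\Lambda(s):=s+\int_s^1\left(\frac{\ph(s)}{\ph(\sigma)}\right)^{\frac N{N-2}}d\sigma\quad\text{if }N\ge3.
\]
The length $\Lambda(s)^{-1/N}$ takes the place of the self-similar scale. It measures how far the set $\{u>s\}$ can extend when the mass is one and there is no source. Our test at zero is
\begin{equation}\label{small}
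\begin{cases}
\displaystyle\int_0^1\frac{f(s)\ph'(s)}{\Lambda(s)^{2/N}\ph(s)^2}\,ds<\infty&\text{in case (D)},\\[12pt]
\displaystyle\int_0^1\frac{f(s)}{s^{1+2/N}\ph(s)}\,ds<\infty\quad\text{and}\quad
\sup_{0<s<1}\frac{f(s)}{s^{2/N}\ph(s)}<\infty&\text{in case (E)}.
\end{cases}
\end{equation}

\begin{Theorem}\label{T1}
Assume \eqref{basic} and either {\rm(D)} or {\rm(E)}. If \eqref{small} holds, then there are $h,r>0$ such that, whenever $u_0\le h\one_{\{|x|<r\}}$, problem \eqref{P} has a global solution with $\|u(t)\|_\infty\to0$ as $t\to\infty$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume \eqref{basic} and either {\rm(D)} or {\rm(E)}. If \eqref{small} fails, then every nontrivial global solution of \eqref{P} tends to infinity locally uniformly as $t\to\infty$.
\end{Theorem}

For the second question neither (D) nor (E) is needed. Put
\[
G(s):=\int_0^sf(\sigma)\ph'(\sigma)\,d\sigma,\qquad \ell(s):=\frac{\ph(s)}{\sqrt{G(s)}},
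\]
and, for $s\ge1$,
\[
L(s):=\max_{1\le\sigma\le s}\sqrt{\frac{\ph(\sigma)}{f(\sigma)}},\qquad
S(s):=\max_{1\le\sigma\le s}\frac{\sqrt{G(\sigma)}}{\sigma}.
\]
Roughly, a solution must spread over a distance $L(s)$ to reach the height $s$, and until then it spreads at a speed at most $S(s)$. Our test at infinity is
\begin{equation}\label{large}
\int_1^\infty\frac{ds}{f(s)}+\int_1^\infty\frac{dL(s)}{S(s)}<\infty,
\end{equation}
where the second term is a Stieltjes integral.

\begin{Theorem}\label{T3}
Assume \eqref{basic}.
\begin{enumerate}
\item[\rm(i)] If \eqref{large} holds and $u_0\ge h$ in a ball of radius $9N\ell(h)$ for some $h>0$, then \eqref{P} has no global solution.
\item[\rm(ii)] If \eqref{large} fails and $\int_0^1ds/f(s)=\infty$, then \eqref{P} has a global solution for every compactly supported $u_0$.
\end{enumerate}
\end{Theorem}

The extra assumption in (ii) holds, for instance, if $f$ is Lipschitz at zero.

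\begin{Corollary}\label{Cor}
Assume \eqref{basic}, either {\rm(D)} or {\rm(E)}, and $\int_0^1ds/f(s)=\infty$. Then \eqref{P} has no nontrivial global solution if and only if \eqref{small} fails and \eqref{large} holds.
\end{Corollary}

\begin{Remark}\rm
One of (D) and (E) holds whenever $\ph$ is $C^2$ for small $s>0$ and $\ph\ph''/(\ph')^2$ has a finite limit at zero. We do not treat the first question outside these two classes, and we do not treat nonmonotone sources. No convexity or scaling condition is imposed on $f$.
\end{Remark}

For $\ph(s)=s^m$ we obtain the solution of the Fujita problem for every $m>0$ and every $f$ as in \eqref{basic}. In particular, for such $f$ the range $a<2/(mN+2)$ in \cite{SU} extends to the optimal range $a\le1$. For $\ph(s)=e^s-1$ and $f(s)=s^p$ with $p\ge1$, compactly supported data can blow up if and only if $p>2$, although \eqref{Os} holds for all $p>1$.

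Several of our barriers are travelling waves. Radial subsolutions of this kind go back to Aronson--Weinberger \cite{AW}. Galaktionov--V\'azquez \cite{GV1} used travelling waves and the quantity $G(s)/s^2$ to study complete blow-up in one dimension.

Section~2 collects the tools. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~3, 4 and 5, and the examples are treated in Section~6.

\section{Preliminaries}
Put $\beta:=\ph^{-1}$, $g:=f\circ\beta$ and $B_r:=\{|x|<r\}$. The letters $c,C$ denote positive constants depending only on $N,\ph,f$. By a \emph{radial} function we mean a nonnegative nonincreasing function of $r=|x|$, taken right-continuous in $r$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

Let $F$ be bounded and $\tilde f$ continuous. A solution of
\begin{equation}\label{aux}
\partial_tu=\Delta\ph(u)+F(x,t)+\tilde f(u)
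\end{equation}
in $D\times[t_0,t_1)$ is a nonnegative function $u\in C([t_0,t_1);L^1_{\rm loc}(D))$ which is bounded on $D\times[t_0,t]$ for every $t<t_1$, has $\nabla\ph(u)\in L^2_{\rm loc}$, and satisfies \eqref{aux} in distributions. Subsolutions and supersolutions are defined by the corresponding inequalities.

\begin{Proposition}\label{comp}
Let $D$ be $\RN$, a ball or the exterior of a ball, and let $\tilde f$ be Lipschitz. Let $u_1$ be a subsolution of \eqref{aux} which is bounded in $L^1(D)$ on compact time intervals, and let $u_2$ be a supersolution. If $u_1\le u_2$ initially, and in a fixed neighborhood of $\partial D$ at all times, then $u_1\le u_2$.
\end{Proposition}

\begin{proof}
We use the Kato inequality
\[
\partial_t(u_1-u_2)_+\le\Delta(\ph(u_1)-\ph(u_2))_++{\rm Lip}(\tilde f)\,(u_1-u_2)_+,
\]
which is obtained by doubling the time variable \cite{O,C}. Extend the positive parts by zero outside $D$. As in \cite{AM}, we use a superharmonic weight. The function $\zeta=(1+|x|^2)^{-(N-2)_+/2}\chi(|x|/R)$ satisfies $\Delta\zeta\le CR^{-N}\one_{B_{2R}}$ for $R\ge1$. Moreover $R^{-N}\int_{D\cap B_{2R}}\ph(u_1)\,dx\to0$ locally uniformly in time, since $u_1$ is bounded in $L^1\cap L^\infty$ and $\ph(+0)=0$. Test with $\zeta$, apply the Gronwall inequality, and let $R\to\infty$.
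\end{proof}

We recall some standard facts \cite{BC,V}. If $U_0\ge0$ and $F\ge0$ are bounded and integrable, then
\begin{equation}\label{F}
\partial_tU=\Delta\ph(U)+F,\qquad U(0)=U_0,
\end{equation}
has a solution $U\in C([0,\infty);L^1(\RN))$. The $L^1$ contraction estimate holds, and $U$ is radial if $U_0$ and $F$ are. If $F\ge0$ is merely integrable, $U$ denotes the increasing limit of the solutions with sources $\min\{F,n\}$. Picard iteration in $L^1$ gives global solutions for bounded Lipschitz sources $\tilde f(U)\ge0$ with $\tilde f(0)=0$. It preserves radiality when $\tilde f$ is nondecreasing.

The functions $f_n(s):=\inf_{\sigma\ge0}\{\min(f(\sigma),n)+n|s-\sigma|\}$ are bounded, Lipschitz, nondecreasing and positive for $s>0$, and they increase to $f$. For a bounded integrable datum, the solutions with sources $f_n$ increase to a function which we call the \emph{minimal solution}. By Proposition~\ref{comp} it lies below every supersolution with a larger datum. By the local energy estimate it is a solution as long as it is bounded. It is radial if the datum is.

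\begin{Lemma}\label{rad}
Let $U_0$ and $F$ in \eqref{F} be radial. Put $V=\ph(U)$ and $M=\int U_0+\iint F$. Then, for $0<r<r'\le\infty$,
\begin{equation}\label{green}
U(r,t)\le CMr^{-N},\qquad
\int_0^\infty\bigl(V(r,t)-V(r',t)\bigr)dt\le CM\int_r^{r'}z^{1-N}dz.
\end{equation}
If also $\lambda^2F(\lambda x,\lambda^2t)\le F(x,t)$ for all $\lambda\ge1$, then
\begin{gather}
V(r,t)\le V(r/2,t')\quad\text{for }t/4\le t'\le t,\label{har}\\
V(r,t)\le CMr^{2-N}t^{-1}\quad\text{if }N\ge3.\label{dec}
\end{gather}
\end{Lemma}

\begin{proof}
The first bound follows from $\int U(t)\le M$. For bounded $F$, the function $W=\int_0^TV\,dt$ satisfies $-\Delta W\le U_0+\int_0^TF\,dt$. Hence $-r^{N-1}W'\le CM$, which gives the second bound. Next, $U(\lambda x,\lambda^2t)$ solves \eqref{F} with datum $U_0(\lambda x)$ and source $\lambda^2F(\lambda x,\lambda^2t)$, so it is at most $U(x,t)$. These inequalities pass to the limit for unbounded $F$. The choice $\lambda^2=t/t'$ gives \eqref{har}. Integrating \eqref{har} in $t'$ and using \eqref{green} gives \eqref{dec}.
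\end{proof}

\begin{Lemma}\label{per}
Let $u$ be a global supersolution of $\partial_tu=\Delta\ph(u)$, and let $0<k'<k$. If $\ph(u(s))\ge k$ in $B_\rho$, then $\ph(u(t))\ge k'$ in $B_{\rho/2}$ for
$0\le t-s\le c\rho^2(\beta(k)-\beta(k'))/k$.
\end{Lemma}

\begin{proof}
Let $U$ solve \eqref{F} with $F=0$ and $U_0=\beta(k)\one_{B_\rho}$. Then $U\le\beta(k)$, and testing with a cutoff function gives $\int_{B_{3\rho/4}}(\beta(k)-U(t))\le Ck\rho^{N-2}t$. Since $U$ is radial, $\beta(k)-U(\rho/2,t)\le Ck\rho^{-2}t$. Now use $u(s+t)\ge U(t)$.
\end{proof}

The next two lemmas describe how a solution spreads and how it rises.

\begin{Lemma}\label{spread}
Let $h>0$ and $R\ge9N\ell(h)$. There is a radial function $z$, compactly supported in $x$ and nondecreasing in $t$, which is a subsolution for the source $f_n$ for all large $n$, and satisfies
\[
z(0)\le h\one_{B_R},\qquad z(x,t)=h\quad\text{for }|x|\le R-8\ell(h)+\frac{\sqrt{G(h)}}{8h}\,t.
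\]
\end{Lemma}

\begin{proof}
Put $k=\ph(h)$, $\tilde g=f_n\circ\beta$ and $q=(\int_0^k\tilde g)^{1/2}$, with $n$ so large that $q\ge\sqrt{G(h)}/2$. Let $\kappa=q/(4h)$ and $a=q/(4k)$. As long as $W>0$, solve
\[
W'=\kappa(h-\beta(W))+a(k-W)-Q,\qquad Q'=\tilde g(W),\qquad W(0)=k,\quad Q(0)=0.
\]
At a zero of $W'$ we have $W''<0$. Therefore $W'<0$ for $\xi>0$, and $Q-q/2\le-W'\le Q$. Consequently $Q^2/2\ge\int_W^k\tilde g$.

Choose $k'$ with $\int_0^{k'}\tilde g=q^2/2$, so that $\tilde g(k')\ge q^2/(2k)$. Suppose that $W$ is still positive at $\xi=2k/q$. Then $Q\ge q$ there. This follows from $Q'=\tilde g(W)$ if $W\ge k'$, and from the bound for $Q^2$ if $W<k'$. Afterwards $W'\le-q/2$. Thus $W$ vanishes at some $\xi\le4k/q\le8\ell(h)$.

Extend $W$ by $k$ to the left and by $0$ to the right, and put $z=\beta(W(|x|-R+8\ell(h)-\kappa t))$. Where $0<z<h$ we have $(N-1)/|x|\le a$, and hence
\[
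\partial_tz-\Delta\ph(z)=\tilde g(W)+\Bigl(a-\frac{N-1}{|x|}\Bigr)W'\le f_n(z).
\]
The profile $W$ is $C^1$ at $\xi=0$ and has a convex corner where it vanishes. So $z$ is a subsolution.
\end{proof}

We say that a solution \emph{ignites} if at some time it is at least $h$ in a ball of radius $9N\ell(h)$, for some $h>0$.

\begin{Lemma}\label{step}
If a global solution of \eqref{P} ignites, then after a translation in space and time it lies above a radial global solution $w$ which is nondecreasing in $t$. Let $X(h,t)$ be the radius of $\{w(t)\ge h\}$. There is $C_1=C_1(N)$ such that, for $0<h\le h'$ and $R>d:=C_1\sqrt{\ph(h')/f(h)}$,
\begin{equation}\label{eq:step}
X(h,t)\ge R\quad\Longrightarrow\quad X\Bigl(h',t+\frac{2h'}{f(h)}\Bigr)\ge R-d.
\end{equation}
Moreover $X(h,t)\to\infty$ as $t\to\infty$ for every $h>0$.
\end{Lemma}

\begin{proof}
Let $w$ be the minimal solution with datum $z(0)$ from Lemma~\ref{spread}. This datum is a stationary subsolution, so $w$ is nondecreasing in $t$. If \eqref{eq:step} failed, we would have $h\le w<h'$ for $R-d<|x|<R$ throughout the time interval in question. Take a test function $\zeta\ge0$ supported in this annulus, with $\int\zeta=1$ and $\int|\Delta\zeta|\le Cd^{-2}$. Then
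\[
h'>\frac{2h'}{f(h)}\bigl(f(h)-C\ph(h')d^{-2}\bigr),
\]
which is false for large $C_1$. The last assertion follows from $w\ge z$ and \eqref{eq:step}.
\end{proof}

Finally we introduce the scales used in Sections~3 and 4. Assume (D) or (E), and put $\bar k=\ph(1)$ and $\tilde\beta(k)=\beta(\min\{k,\bar k\})$. For $0<k\le\bar k$, define
\[
b(k)=\Lambda(\beta(k)),\quad R(k)=b(k)^{-1/N},\quad A(k)=kR(k)^{N-2},\quad \ep(k)=\frac{g(k)R(k)^2}{k}.
\]
Let $\theta(k)=1$ in case (D), and $\theta(k)=k\beta'(k)/\beta(k)$ in case (E). For $N\ge3$ and $\nu=N/(N-2)$, integration by parts gives
\begin{equation}\label{b}
b(k)=\frac1{|B_1|}\int_{B_1}\tilde\beta(k|x|^{2-N})\,dx,\qquad
A(k)^{-\nu}=k^{-\nu}b(k)=\nu\int_k^\infty\frac{\tilde\beta(y)}{y^{\nu+1}}\,dy.
\end{equation}

\begin{Lemma}\label{scale}
The following hold.
\begin{enumerate}
\item[\rm(i)] $b$ and $A$ are increasing, $\beta\le b\le1$, and $\theta$ is bounded. The functions $b$ and $\theta$ change by a bounded factor on each interval $[k/2,k]$.
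\item[\rm(ii)] If $N\le2$ or {\rm(E)} holds, then $b\le C\beta$. Otherwise $b(k)\ge c(k/y)^c\,b(y)$ for $y\le k$.
\item[\rm(iii)] There is $K\ge2$ such that $\beta(k)-\beta(k/K)\ge c\,\theta(k)\beta(k)$.
\item[\rm(iv)] For $k_j=2^{-j}\bar k$,
\[
\sum_{i=1}^j\frac{\beta(k_{i-1})-\beta(k_{i+2})}{b(k_i)A(k_i)}\le C\frac{\theta(k_j)}{A(k_j)}.
\]
\item[\rm(v)] For any geometric sequence $k_j\downarrow0$ in $(0,\bar k]$, condition \eqref{small} holds if and only if $\sup_j\ep(k_j)<\infty$ and $\sum_j\ep(k_j)\theta(k_j)<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (D) we have $\beta(k/K)\le\beta(k)/2$ for small $k$, and also $\beta(2k)\le K\beta(k)$ if $N\le2$. In case (E) we have $(\ph/\ph')'\to0$, and $\ph/\ph'\to0$ because $\log\ph\to-\infty$. Thus $\theta\to0$, and $\beta$ and $k\beta'$ are slowly varying at zero. In particular $\tilde\beta(\lambda k)\le C\lambda^{1/2}\beta(k)$ for $\lambda\ge1$. Together with \eqref{b}, these facts give (i), (iii) and the first part of (ii). If $N\le2$ or (E) holds, the terms in (iv) are at most $C\theta(k_i)/A(k_i)\le C2^{(i-j)/2}\theta(k_j)/A(k_j)$, and (iv) follows.

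Let $N\ge3$ and assume (D). By \eqref{b},
\[
kb'=\nu(b-\beta),\qquad (1/A)'=-\frac{\beta}{kbA}.
\]
The definition of $\Lambda$ gives $b\ge(1+K^{-\nu})\beta$ for small $k$. Hence $kb'\ge cb$ there, which proves (ii). For $i\ge2$, the $i$th term in (iv) is at most
\[
C\int_{k_{i-1}}^{k_{i-2}}\frac{\beta}{kbA}\,dk=\frac C{A(k_{i-1})}-\frac C{A(k_{i-2})},
\]
and (iv) follows by summation.

Finally, the substitution $k=\ph(s)$ shows that the integral in \eqref{small} is comparable to $\int_0^{\bar k}\ep\theta\,dk/k$. Since $g$ is nondecreasing, (v) follows from (i) and (ii).
\end{proof}

\section{Proof of Theorem~\ref{T1}}
We construct a supersolution for the source $\delta f$ with small $\delta>0$. It is the solution of \eqref{F} for a prescribed source supported in a sequence of cylinders. All constants are independent of $\delta$. Put $k_j=2^{-j}\bar k$ and $R_j=R(k_j)$.

We first define times $0=T_1<T_2<\cdots$, together with barriers. Given $T_j$, set
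\[
\varrho=4R_{j+2},\quad p=\frac{k_j}{24\varrho},\quad
\kappa=\frac p{\beta(k_{j-1})-\beta(k_{j+2})},\quad \gamma=\delta g(k_{j-1}).
\]
Since $\ep$ is bounded, $2\gamma k_j\le p^2$ for all $j$ when $\delta$ is small. In the range $k_{j+2}\le Z\le k_{j-1}$, solve
\[
Z'=3p-\kappa\bigl(\beta(Z)-\beta(k_{j+2})\bigr)-\gamma Z/p,\qquad Z(0)=k_j.
\]
Then $p\le Z'\le3p$. The function $V_j(x,t)=Z(x_1+\varrho-\kappa(t-T_j))$ satisfies
\begin{equation}\label{Vj}
\partial_t\beta(V_j)-\Delta V_j=\gamma Z'/p\ge\delta g(k_{j-1}),
\end{equation}
and its oscillation over $B_\varrho$ is at most $k_j/4$. Its infimum over $B_\varrho$ equals $k_j$ at time $T_j$ and decreases. Let $T_{j+1}$ be the time at which this infimum equals $k_{j+2}$. Then $T_{j+1}-T_j\le k_j/(p\kappa)$, so Lemma~\ref{scale}(iv) gives $T_{j+1}\le C\theta(k_j)/A(k_j)$. By Lemma~\ref{scale}(v), the cylinders $Q_j=B_{3R_j}\times[0,T_{j+1})$ satisfy
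\begin{equation}\label{sum}
\sum_{j\ge1}g(k_{j-1})|Q_j|\le C\sum_{j\ge0}\ep(k_j)\theta(k_j)\le C.
\end{equation}
Let $U$ solve \eqref{F} with
\[
F=\delta\sup_{j\ge1}g(k_{j-1})\one_{Q_j},\qquad U_0=\beta(k_1)\one_{B_{r_0}},\quad|B_{r_0}|=\delta,
\]
and put $V=\ph(U)$. By \eqref{sum}, $\int U_0+\iint F\le C\delta$.

\begin{Lemma}\label{radius}
If $\delta$ is small, then $V(3R(k),t)\le k$ for all $0<k\le\bar k$ and $t\ge0$.
\end{Lemma}

\begin{proof}
If $b\le C\beta$, this is the first bound in \eqref{green}. So assume $N\ge3$ and (D). Then $\sum\ep(k_j)<\infty$. We enlarge $F$ to
\[
F^*=\delta\sum_{j\ge1}g(k_{j-1})\,d_j^{-2}\one_{Q_j},\qquad
d_j=\max\Bigl\{\frac{|x|}{3R_j},\sqrt{\frac t{T_{j+1}}}\Bigr\}.
\]
We have $\iint_{Q_j}d_j^{-2}=\frac{N+2}N|Q_j|$ and $\lambda^2F^*(\lambda x,\lambda^2t)\le F^*(x,t)$ for $\lambda\ge1$. Hence all of Lemma~\ref{rad} applies, with $M\le C\delta$, to the corresponding solution $U^*\ge U$. Put $V^*=\ph(U^*)$ and $\alpha(r)=r^{N-2}\sup_tV^*(r,t)$.

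Let $a_i=2^{-i}A(\bar k)$. For those $i\ge0$ for which $a_i$ lies in the range of $A$, define $y_i$ by $A(y_i)=a_i$, and put $\rho_i=R(y_i)\ge1$. We have
\[
F^*(x,t)\le\bar F(x):=C\delta|x|^{-2}\sum_{j\ge1}\ep(k_{j-1})k_j\one_{B_{3R_j}}(x).
\]
If $3R_j>\rho_i/4$, then $k_j\le Cy_i$ by Lemma~\ref{scale}(ii), and so $A(k_j)\le Ca_i$. Thus
\begin{equation}\label{tail}
\int_{|x|>\rho_i/4}\bar F\,dx\le C\delta a_i.
\end{equation}
Let $r\ge\rho_i/4$, and let $\Pi$ be the Newtonian potential of $\bar F\one_{\{|x|>r\}}$. By Newton's theorem, $\Pi\le C\delta a_i|x|^{2-N}$. In $\{|x|>r\}$, where $U_0=0$, compare $V^*$ with $(\alpha(r)+\eta)|x|^{2-N}+\Pi$, and let $\eta\to+0$. For small $\delta$ we obtain
\begin{equation}\label{mono}
\alpha(r')\le\alpha(r)+a_i/4\qquad\text{for }\rho_i/4\le r\le r'.
\end{equation}

We claim that $\alpha(\rho_i)\le a_i$. For $i=0$ this follows from \eqref{green}. Suppose that it holds for $i$ and fails for $i+1$. By \eqref{mono},
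\begin{equation}\label{two}
\alpha\le5a_i/4\ \text{ on }[\rho_i,\infty),\qquad \alpha>a_i/4\ \text{ on }[\rho_i/4,\rho_{i+1}].
\end{equation}
Put $H=a_i|x|^{2-N}/4$. The annulus $E=\{y_{i+1}<H<y_i\}$ is contained in $\{\rho_i/4<|x|<\rho_{i+1}\}$. By \eqref{b},
\begin{equation}\label{ann}
\int_E\beta(H)\,dx=|B_1|(a_i/4)^\nu(a_{i+1}^{-\nu}-a_i^{-\nu})=|B_1|4^{-\nu}(2^\nu-1).
\end{equation}
We show that this integral is at most $C\delta$, which is a contradiction for small $\delta$.

By \eqref{two}, for each radius $r$ of $E$ there is $t_r>0$ with $V^*(r,t_r)>H(r)$. The first bound in \eqref{green} then shows that $E\cap B_{4\rho_i}$ contributes at most $C\delta$ to \eqref{ann}. By \eqref{dec}, $t_r\le T:=C\delta/a_i$. By \eqref{har}, $U^*(r/2,t)\ge\beta(H(r))$ for $t_r/4\le t\le t_r$. Therefore
\[
\int_{E\setminus B_{4\rho_i}}\beta(H)\,dx\le C\int_0^T\int_{|x|>2\rho_i}U^*(x,t)\,dx\,\frac{dt}t.
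\]
Test the equation with $(1-\chi(|x|/\rho_i))\chi(|x|/r')$ and let $r'\to\infty$. By \eqref{tail} and the first bound in \eqref{two}, the inner integral is at most $Ca_it$. So the right-hand side is at most $Ca_iT\le C\delta$. This proves the claim.

Given $k$, choose $i$ with $a_i/2<A(k)\le a_i$. Then $R(k)\ge\rho_i$. The claim and \eqref{mono} give
$V^*(3R(k),t)\le\frac54a_i(3R(k))^{2-N}\le\frac56k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We show by induction that
\begin{equation}\label{top}
V(T_j)\le k_j,\qquad V\le5k_j/4\quad\text{on }[T_j,T_{j+1}].
\end{equation}
The first bound holds for $j=1$. Assume it for $j$. On $(T_j,T_{j+1})$ we have $F\le\delta g(k_{j-1})$. By Lemma~\ref{radius}, $V\le k_{j+2}$ for $|x|\ge3R_{j+2}$. Hence \eqref{Vj} and Proposition~\ref{comp} give $V\le V_j$ in $B_{4R_{j+2}}$. This yields the second bound in \eqref{top}, and also $V(T_{j+1})\le k_{j+2}+k_j/4=k_{j+1}$.

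If $T_\infty=\lim T_j$ is finite, then $U=0$ for $t\ge T_\infty$. In either case $V\le k_0$, $\|U(t)\|_\infty\to0$, and $\{V>k_j\}\subset Q_j$ for all $j\ge1$. Where $k_j<V\le k_{j-1}$ we therefore have $\delta f(U)\le\delta g(k_{j-1})\le F$. It follows that $U(x/\sqrt\delta,t/\delta)$ is a supersolution for the source $f$. It dominates the minimal solution whenever $u_0(x)\le U_0(x/\sqrt\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}
By Lemma~\ref{step}, it suffices to prove the following statement.

\begin{Proposition}\label{ign}
Assume \eqref{basic} and either {\rm(D)} or {\rm(E)}. If \eqref{P} has a nontrivial global solution $u$ which does not ignite, then \eqref{small} holds.
\end{Proposition}

After a translation, $u_0\ge w_0:=\beta(k_*)\one_{B_{r_0}}$, where $k_*>0$ may be taken as small as we wish. Let $w\le u$ be the minimal solution with datum $w_0$ and source $\hat f=\min\{f,g(k_*/2)\}$. Put $v=\ph(w)$, and let $\rho(k,t)$ be the radius of $\{v(t)\ge k\}$. Since $u$ does not ignite and $G(\beta(k))\ge kg(k/2)/2$,
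\begin{equation}\label{noign}
\rho(k,t)^2g(k/2)\le162N^2k.
\end{equation}
Let $d^2=162N^2k_*/g(k_*/2)$. Comparing $v$ with $k_*+g(k_*/2)(4d^2-|x|^2)/(2N)$ in $B_{2d}$, we get $v\le Ck_*$. We fix $k_*$ so small that this barrier is below $\bar k$. Then $w\le1$.

The next lemma shows that mass released above a given level forces a slightly lower level set to have a large volume in space and time.

\begin{Lemma}\label{vol}
There are constants $0<\eta\le c_0<1$ with the following property. For $0<k\le k_*$ and $M>0$, put
\[
r=(\eta M)^{1/N}R(k),\qquad T=T(M,k)=\frac{c_0M}{kr^{N-2}}=c_0\eta^{\frac2N-1}\frac{M^{2/N}}{A(k)}.
\]
Suppose that there are radial functions $U_0\le w_0$ and $F\le\hat f(w)$ such that $\int U_0+\iint F=M$ and $F$ vanishes outside $\{v\ge k,\ t\le T/2\}$. Then $\rho(k,s)\ge r$ for some $s\le T$, and
\begin{equation}\label{volume}
\mathcal V:=\bigl|\{v\ge k/K,\ 0<t<2T\}\bigr|\ge c\,\theta(k)Mr^2/k,
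\end{equation}
where $K$ is the constant in Lemma~{\rm\ref{scale}(iii)}.
\end{Lemma}

\begin{proof}
Let $U\le w$ solve \eqref{F}, and put $V=\ph(U)$. Let $\kappa=c_1\beta(k)/k$ with a fixed $c_1\in(0,1]$. In case (D) we choose $c_1$ so small that Lemma~\ref{per} applies with $k'=k/K$ for $t-s\le\kappa\rho^2$. Note that $r^Nb(k)=\eta M$, and hence $\kappa r^2\le T$.

Let $a(t)\ge\max\{r,\rho(k,t)\}$ be Lipschitz with $(a^2)'\ge-1/\kappa$. The function $\zeta=\chi(|x|/a(t))$ equals one wherever $U_0$ or $F$ is positive. Its derivatives are supported in $\{a\le|x|\le2a\}$, where $V\le k$ and $U\partial_t\zeta+V\Delta\zeta\ge-Cka^{-2}$. Therefore
\begin{equation}\label{test}
M\le\int_{B_{2a(T)}}U(T)\,dx+Ck\int_0^Ta^{N-2}dt.
\end{equation}
Below, $C'$ denotes constants which may depend on $c_0$ but not on $\eta$.

Apply Lemma~\ref{rad} from time $T/2$ on, when there is no source. If $N\ge3$, then \eqref{dec} gives $V(x,T)\le k(C'r/|x|)^{N-2}$. By \eqref{b} and $U\le1$, for every $\varrho>0$,
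\begin{equation}\label{end}
\int_{B_{2\varrho}}U(T)\,dx\le C'\eta M+C\beta(k)\varrho^N.
\end{equation}

Suppose that $\rho(k,t)<r$ on $[0,T]$. Then $\int_{B_{2r}}U(T)\le C'\eta M$. For $N\ge3$ this follows from \eqref{end}. For $N\le2$ we use \eqref{green} with $r'=r$, the bound $V(r,t)\le k$, and \eqref{har}. They give $V(x,T)\le C'k\log(4r/|x|)$ in $B_{2r}$, which suffices because $\tilde\beta(\lambda k)\le C\lambda^C\beta(k)$ for $\lambda\ge1$. Now \eqref{test} with $a=r$ gives $M\le(C'\eta+Cc_0)M$. This is impossible if first $c_0$ and then $\eta$ are chosen small. The first assertion is proved.

If $N\le2$ or (E) holds, then $b\le C\beta$. Lemmas~\ref{per} and \ref{scale}(iii) show that $v\ge k/K$ in $B_{r/2}$ during a time $c\theta(k)T$ after $s$. This gives \eqref{volume}.

It remains to treat $N\ge3$ in case (D). Define
\[
a(t)^2=\max\Bigl\{r^2,\ \sup_{0\le s\le t}\Bigl(\rho(k,s)^2-\frac{t-s}\kappa\Bigr)\Bigr\}.
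\]
This function is bounded by \eqref{noign}. If $a(t)>r$, there is $s\le t$ with $\rho(k,s)\ge a(t)/2$ and $t-s\le\kappa\rho(k,s)^2$. By Lemma~\ref{per}, $v(t)\ge k/K$ in $B_{a(t)/4}$. Thus
\begin{equation}\label{Va}
\mathcal V\ge c\int_{\{t<2T,\ a(t)>r\}}a^N\,dt.
\end{equation}
The function $a^2+t/\kappa$ is nondecreasing. We apply \eqref{test} to the square root of $\tau/\kappa+\tau^{-1}\int_t^{t+\tau}a^2$, and let $\tau\to+0$. This gives \eqref{test} for $a$, with $a(T)$ replaced by $a_+:=a(T+0)$.

If $\kappa a_+^2>2T$, then $a>r$ on $(T,2T)$, and \eqref{Va} gives \eqref{volume}. Otherwise $a^2\ge a_+^2/2$ on $(T,T+\kappa a_+^2/2)\subset(T,2T)$, so that $\beta(k)a_+^N\le Ck\int_T^{2T}a^{N-2}dt$. Combining \eqref{test}, \eqref{end} and \eqref{Va}, we obtain
\[
M\le C'\eta M+Ck\int_0^{2T}a^{N-2}dt\le(C'\eta+Cc_0)M+Ckr^{-2}\mathcal V.
\]
Again \eqref{volume} follows if first $c_0$ and then $\eta$ are small.
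\end{proof}

\begin{proof}[Proof of Proposition~\ref{ign}]
Put
\[
k_j=K^{-j}k_*,\qquad\gamma_j=g(k_{j+1})-g(k_{j+2}),\qquad\omega_j=\theta(k_j)R(k_j)^2/k_j.
\]
We define sources $F_j$ inductively. Given $F_0,\dots,F_{j-1}$, let
\[
M_j=\int w_0+\sum_{l<j}\iint F_l,\qquad T_j=T(2^{-N}M_j,k_j),\qquad E_j=\{v\ge k_{j+1},\ 0<t<2T_j\}.
\]
The set $E_j$ has finite measure by \eqref{noign}. We will take $F_j$ to be $\gamma_j\one_{E_j}$ times a number in $[0,1]$. Then every partial sum of the $F_j$ is radial and at most $\hat f(w)$.

Let $i\le j$ be the least index with $T_i>T_j/4$. Since $A(k_i)\ge A(k_j)$, the formula for $T(M,k)$ gives $M_i>2^{-N}M_j$. Moreover $\sum_{l<i}F_l$ vanishes outside $\{v\ge k_j,\ t\le T_j/2\}$. Hence Lemma~\ref{vol} applies, with $k=k_j$ and $M=2^{-N}M_j$, to the pair $(w_0,\sum_{l<i}F_l)$ multiplied by $M/M_i$. Using also \eqref{noign}, we get
\begin{equation}\label{out}
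M_j^{2/N}g(k_{j+1})R(k_j)^2\le Ck_j,\qquad |E_j|\ge c_2\omega_jM_j^{1+2/N}.
\end{equation}
We can therefore choose $F_j$ so that
\[
M_{j+1}=M_j+c_2\gamma_j\omega_jM_j^{1+2/N}.
\]
This completes the induction.

Since $M_j\ge M_0$, the first bound in \eqref{out} gives $\sup_j\ep(k_j)<\infty$. It also gives $M_{j+1}\le CM_j$, whence
\[
M_j^{-2/N}-M_{j+1}^{-2/N}\ge c\gamma_j\omega_j.
\]
Thus $\sum\gamma_j\omega_j<\infty$. Since $R$ is decreasing and $\theta$ is constant or slowly varying, $\sum_{i\le j}\omega_i\le C\omega_j$. Consequently
\[
\sum_ig(k_{i+1})\omega_i=\sum_j\gamma_j\sum_{i\le j}\omega_i<\infty.
\]
By Lemma~\ref{scale}(i) and (v), condition \eqref{small} holds.
\end{proof}

\section{Proof of Theorem~\ref{T3}}
For $s\ge1$ we have $G(s)\ge G(1)+(\ph(s)^2-\ph(1)^2)/(2L(s)^2)$, and hence
\begin{equation}\label{ellL}
\ell(s)\le CL(s).
\end{equation}
If $L$ is bounded, the second integral in \eqref{large} is finite. If $L$ is unbounded, then for large $n$ let $s_n$ be the least number with $L(s_n)=2^n$, and put $S_n=S(s_n)$. Since $S$ is nondecreasing,
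\begin{equation}\label{sn}
\ph(s_n)=4^nf(s_n),\qquad\qquad
\int_1^\infty\frac{dL}S<\infty\iff\sum_n\frac{2^n}{S_n}<\infty.
\end{equation}

We first show that a solution occupying a sufficiently large ball rises as fast as the solution of the ordinary differential equation, up to a constant. A plain iteration of \eqref{eq:step} may lose too much radius, so we recover the loss at selected levels.

\begin{Lemma}\label{rise}
Let $w$ and $X$ be as in Lemma~{\rm\ref{step}}. There is $C_2$ such that, if $1\le h\le h'$ and $X(h,t)\ge R\ge C_2L(h')$, then $X(h',t')\ge R/2$ for some $t'$ with
\[
0\le t'-t\le C\Bigl(\frac h{f(h)}+\int_h^{h'}\frac{ds}{f(s)}\Bigr).
\]
\end{Lemma}

\begin{proof}
Choose $h=h_0<\dots<h_n\le h'$ with $f(h_i)=2^if(h)$ and $f(h')<2f(h_n)$. Put $\lambda_i=\sqrt{\ph(h_i)/f(h_i)}\le L(h')$. We find times $t=t_0\le t_1\le\cdots\le t_n$ with
\begin{equation}\label{inv}
X(h_i,t_i)\ge\tfrac34R+20C_1\lambda_i
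\end{equation}
and $t_i-t_{i-1}\le Ch_i/f(h_i)$. For $i=0$, \eqref{inv} holds if $C_2$ is large. By \eqref{eq:step}, passing from $h_{i-1}$ to $h_i$ takes time $4h_i/f(h_i)$ and reduces the radius by at most $2C_1\lambda_i$.

If $\ph(h_i)\le\frac32\ph(h_{i-1})$, then $\lambda_{i-1}\ge\frac{11}{10}\lambda_i$, and \eqref{inv} follows at once. Otherwise $G(h_i)\ge f(h_i)\ph(h_i)/6$. In this case
\[
\ell(h_i)\le\sqrt6\,\lambda_i,\qquad \frac{\sqrt{G(h_i)}}{h_i}\ge\frac{\lambda_if(h_i)}{\sqrt6\,h_i}.
\]
For large $C_2$, Lemma~\ref{spread} applies at the level $h_i$. It restores \eqref{inv} within a further time $Ch_i/f(h_i)$.

A last application of \eqref{eq:step} reaches $h'$ with a radius at least $R/2$, in a time at most $4h'/f(h')$. Finally, writing $h_i=h+\sum_{l\le i}(h_l-h_{l-1})$ and summing the geometric series, we see that
\[
\sum_{i=0}^n\frac{h_i}{f(h_i)}+\frac{h'}{f(h')}\le3\Bigl(\frac h{f(h)}+\int_h^{h'}\frac{ds}{f(s)}\Bigr).\qedhere
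\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
We show that under \eqref{large} no global solution ignites. Suppose that one does, and let $w$ be given by Lemma~\ref{step}. If $L$ is bounded, wait until $X(1,t)\ge C_2\sup L$. By Lemma~\ref{rise} and \eqref{Os}, $w$ then reaches every height within a bounded time. This is a contradiction.

Let $L$ be unbounded. Let $\sigma_n$ be the largest point of $[1,s_n]$ at which $\sqrt{G(\sigma)}/\sigma=S_n$. This sequence is nondecreasing. It tends to infinity because $S_n\to\infty$ by \eqref{sn}. Since $G\le f\ph\le4^nf^2$ at $\sigma_n$, we have $\sigma_n/f(\sigma_n)\le2^n/S_n$.

Fix a large constant $\lambda$, and suppose that $X(\sigma_n,t_n)\ge\lambda2^n$. For the first index this holds at some time by Lemma~\ref{step}. By \eqref{ellL} and Lemma~\ref{spread}, the radius of the level $\sigma_n$ reaches $\lambda2^{n+2}$ within a time $C2^n/S_n$. Lemma~\ref{rise} then gives $X(\sigma_{n+1},t_{n+1})\ge\lambda2^{n+1}$, where
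\[
t_{n+1}-t_n\le C\Bigl(\frac{2^n}{S_n}+\int_{\sigma_n}^{\sigma_{n+1}}\frac{ds}{f(s)}\Bigr).
\]
By \eqref{large} and \eqref{sn} the times $t_n$ are bounded, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
If \eqref{Os} fails, a solution of $y'=f(y)$ is a global supersolution. So we may assume that $L$ is unbounded and $\sum2^n/S_n=\infty$. Put $h=\max\{1,\|u_0\|_\infty\}$ and $k_n=\ph(s_n)$. By \eqref{sn}, $k_{n+1}\ge4k_n$. Choose $n_0$ so that $s_{n_0}\ge2h$, $k_{n_0}\ge4\ph(h)$, and $u_0$ is supported in $B_{2^{n_0-2}}$. Fix $T>0$.

We construct profiles $W_n(\xi,t)$ for $n\ge n_0$ and $0\le t\le T$, nondecreasing in $\xi$. For $h\le s\le s_n$, put
\[
p_n(s)=3S(2h)s+6S_n(s-h)-2\sqrt{G(s)}.
\]
Considering $s\le2h$ and $s\ge2h$ separately, we see that $p_n\ge\sqrt G$. For $\xi\ge0$, solve $W_n'=p_n(\beta(W_n))$ with $W_n(0)=\ph(h)$ until $W_n$ reaches $k_n$, and then put $W_n=k_n$. On the increasing part,
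\begin{equation}\label{wave}
W_n''=(3S(2h)+6S_n)\beta(W_n)'-\frac{g(W_n)W_n'}{\sqrt{G(\beta(W_n))}}
\le9S_n\beta(W_n)'-g(W_n).
\end{equation}

Since $\int_0^1ds/f=\infty$, the solution of $y'=2f(y)$, $y(T)=h/2$, is positive on $[0,T]$. Put $\eta=\ph(y)$ and $\mu=3S(2h)h/(\ph(h)-\ph(h/2))$. For $\xi\le0$, define
\[
W_n(\xi,t)=\eta(t)+(\ph(h)-\eta(t))e^{\mu\xi}.
\]
In this region, for any $\kappa>0$,
\begin{multline*}
(\partial_t+\kappa\partial_\xi)\beta(W_n)-\partial_\xi^2W_n-g(W_n)\\
=\bigl[\beta'(W_n)\eta'(1-e^{\mu\xi})-g(W_n)\bigr]
+\mu(\ph(h)-\eta)e^{\mu\xi}\bigl(\kappa\beta'(W_n)-\mu\bigr).
\end{multline*}
The bracket is bounded and tends to $f(y)>0$ as $\xi\to-\infty$, uniformly in $t$. Also $\beta'(W_n)$ has a positive lower bound here. Hence the expression is nonnegative for $\kappa\ge\kappa_*$, where $\kappa_*$ is independent of $n$.

Both corners of $W_n$ are concave, by the choice of $\mu$, and $W_n\le W_{n+1}$. Put $\kappa_n=\kappa_*+9S_n$. By \eqref{wave}, for every unit vector $e$ and every $\xi_0$, the function $\beta(W_n(\xi_0+\kappa_nt-x\cdot e,t))$ is a supersolution for any source $\tilde f\le f$ with $\tilde f(s_n)=0$.

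Let $u_j$ be the solution with datum $u_0$ and source $f_j$. Put $t_{n_0}=0$ and $t_{n+1}=t_n+2^{n-2}/\kappa_n$, so that $t_n\to\infty$. We claim that, as long as $t_n\le T$,
\begin{equation}\label{ind}
\ph(u_j(x,t_n))\le\min\{k_n/4,\ W_n(2^{n-2}-|x|,t_n)\}.
\end{equation}
This holds for $n=n_0$. Assume it for $n$. Take a Lipschitz function $0\le\tilde f\le f_j$ which equals $f_j$ on $[0,\beta(3k_n/4)]$ and vanishes on $[s_n,\infty)$. Let $\tilde u$ be the solution with source $\tilde f$ and $\tilde u(t_n)=u_j(t_n)$. For $t_n\le t\le\min\{t_{n+1},T\}$, comparison in all directions $e$ gives
\[
\ph(\tilde u)\le W_n(2^{n-2}+\kappa_n(t-t_n)-|x|,t).
\]
In particular $\ph(\tilde u)\le\ph(h)\le k_n/4$ for $|x|\ge2^{n-1}$. By \eqref{sn}, the function $\frac34k_n-f(s_n)|x|^2/(2N)$ is at least $k_n/4$ in $B_{2^n}$. Since $\tilde f\le f(s_n)$, it dominates $\ph(\tilde u)$ there. Thus $\ph(\tilde u)\le3k_n/4\le k_{n+1}/4$, and $\tilde u=u_j$ by uniqueness. This proves \eqref{ind} for $n+1$.

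The argument bounds $u_j$ on $[0,T]$ independently of $j$. Since $T$ was arbitrary, the minimal solution is global.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
If \eqref{small} holds or \eqref{large} fails, Theorem~\ref{T1} or Theorem~\ref{T3}(ii) gives a nontrivial global solution. If \eqref{small} fails, every nontrivial global solution ignites by Proposition~\ref{ign}. Under \eqref{large} this is impossible, by the proof of Theorem~\ref{T3}(i).
\end{proof}

\section{Applications}
We first identify a class in which the Osgood condition is the whole test at infinity.

\begin{Lemma}\label{dbl}
Assume \eqref{basic}. If $\ph(2s)\le K\ph(s)$ for large $s$, then \eqref{large} is equivalent to \eqref{Os}.
\end{Lemma}

\begin{proof}
We may assume that $L$ is unbounded. By \eqref{ellL} and \eqref{sn},
\[
\frac{2^n}{S_n}\le\frac{2^ns_n\ell(s_n)}{\ph(s_n)}\le\frac{Cs_n}{f(s_n)}\le C\int_{s_n/2}^{s_n}\frac{ds}{f(s)}.
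\]
Since $\ph(s_{n+1})\ge4\ph(s_n)$, the intervals $[s_n/2,s_n]$ have bounded overlap. Now sum over $n$.
\end{proof}

\begin{Theorem}
Let $\ph(s)=s^m$ with $m>0$, let $f$ be as in \eqref{basic}, and put $m_c=(N-2)_+/N$. Problem \eqref{P} has no nontrivial global solution if and only if \eqref{Os} holds and $\int_0^{1/2}f(s)\omega(s)\,ds=\infty$, where
\[
\omega(s)=\begin{cases}
s^{-1-m-2/N}&\text{if }m>m_c,\\
s^{-2}|\log s|^{-2/N}&\text{if }m=m_c,\\
s^{-1-mN/(N-2)}&\text{if }m<m_c.
\end{cases}
\]
\end{Theorem}

\begin{proof}
In the three cases, $\Lambda(s)$ is comparable near zero to $s$, $s|\log s|$ and $s^{mN/(N-2)}$, respectively. So the integral diverges exactly when \eqref{small} fails. If \eqref{Os} fails, a solution of $y'=f(y)$ is a global supersolution. If \eqref{Os} holds, apply Lemma~\ref{dbl}, Theorem~\ref{T1} and the second half of the proof of Corollary~\ref{Cor}. None of these uses the assumption $\int_0^1ds/f=\infty$.
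\end{proof}

For rapidly growing $\ph$, the second integral in \eqref{large} matters.

\begin{Theorem}
Let $\ph(s)=e^s-1$ and $f(s)=s^p$ with $p\ge1$. Every compactly supported datum has a global solution if and only if $p\le2$. If $p\le\min\{2,1+2/N\}$, these global solutions tend to infinity locally uniformly unless $u_0\equiv0$.
\end{Theorem}

\begin{proof}
As $s\to\infty$, we have $L'(s)\sim\frac12e^{s/2}s^{-p/2}$ and $S(s)\sim e^{s/2}s^{p/2-1}$. Thus $L'/S\sim s^{1-p}/2$, and \eqref{large} holds exactly when $p>2$. Condition (D) holds, and \eqref{small} means $p>1+2/N$. Apply Theorems~\ref{T2} and \ref{T3}.
\end{proof}

Our last example shows that the pointwise condition in case (E) cannot be omitted.

\begin{Theorem}
Assume \eqref{basic}, and let $\ph(s)=e^{-1/s}$ for $0<s\le1$.
\begin{enumerate}
\item[\rm(i)] If $f(s)=s^ae^{-1/s}$ near zero, then nontrivial bounded global solutions exist if and only if $a>2/N$.
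\item[\rm(ii)] There is a source $f$ for which the integral in \eqref{small} converges, but no nontrivial global solution is bounded.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (E) holds, so (i) follows from Theorems~\ref{T1} and \ref{T2}. For (ii), put $h_n=2^{-n}$. Let $\chi_n$ be continuous and nondecreasing, equal to $0$ on $[0,h_n-h_n^2]$ and to $1$ on $[h_n,\infty)$. Define
\[
f=\sum_{n\ge1}n\,h_n^{2/N}\ph(h_n)\chi_n.
\]
Since $\int_{h_n-h_n^2}^1s^{-1-2/N}e^{1/s}\,ds\le Ch_n^{1-2/N}e^{1/h_n}$, the integral in \eqref{small} is at most $C\sum nh_n<\infty$. On the other hand $f(h_n)\ge nh_n^{2/N}\ph(h_n)$. Hence \eqref{small} fails, and Theorem~\ref{T2} applies.
\end{proof}

\end{document}
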